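# A short proof of the threshold classification for the intercritical nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the focusing NLS equation in $\mathbb R^N$, with any mass-supercritical and energy-subcritical power, at the mass-energy of the ground state $Q$. Campos, Farah and Roudenko classified these solutions in terms of the standing wave and two special solutions $Q^\pm$. We give a short proof of their theorem, which uses no approximate solutions, modulation equations, fractional calculus or decay estimates for eigenfunctions.

A bound on the length of trajectories near $Q$ gives exponential convergence, produces $Q^\pm$ by compactness, and rules out repeated returns to $Q$. Uniqueness is a single estimate in $L^2$. The radial blow-up statement is proved in the whole range, including $N=1$ and $N=2$, $p>5$.

## 1. Introduction

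Consider the Cauchy problem
$$i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\mathbb R^N),\tag{1.1}$$
where $N\ge1$ and $0<s_c:=\frac N2-\frac2{p-1}<1$. By the *symmetries* of (1.1) we mean the scaling $\mu^{2/(p-1)}u(\mu^2t,\mu x)$, translations in space and time, phase rotations, and the time reversal $\bar u(-t)$. The flow conserves
$$M(u)=\int|u|^2,\qquad E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}.$$
If the lifespan has a finite endpoint, then $\|\nabla u(t)\|_2$ diverges there, and $u$ *blows up*. If $e^{-it\Delta}u(t)$ has a limit in $H^1$ as $t\to+\infty$ (or $-\infty$), then $u$ *scatters* forward (or backward).

Let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$. The standing wave $e^{it}Q$ does neither. Data are compared with $Q$ through the scale-invariant ratios
$$\mathcal{ME}(u_0)=\frac{M(u_0)^{\frac{1-s_c}{s_c}}E(u_0)}{M(Q)^{\frac{1-s_c}{s_c}}E(Q)},\qquad \mathcal{MG}(u_0)=\frac{\|u_0\|_2^{\frac{1-s_c}{s_c}}\|\nabla u_0\|_2}{\|Q\|_2^{\frac{1-s_c}{s_c}}\|\nabla Q\|_2}.$$

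For $\mathcal{ME}<1$, solutions with $\mathcal{MG}<1$ scatter. This was proved by Holmer and Roudenko [HR] and by Duyckaerts, Holmer and Roudenko [DHR] for the 3d cubic equation, and by Fang, Xie and Cazenave [FXC], among others, in general.

The study of the threshold began with Duyckaerts and Merle [DM] in the energy-critical case, which Li and Zhang [LZ] extended to high dimensions. Duyckaerts and Roudenko [DR1] treated the 3d cubic equation; see also Guo [Gu]. For the whole intercritical range, the main result of Campos, Farah and Roudenko [CFR] consists of the following two theorems.

**Theorem 1.1.** *Equation (1.1) has radial solutions $Q^+$ and $Q^-$, defined at least on $[0,\infty)$, with the following properties.*

- *They have the mass and energy of $Q$, and $\|Q^\pm(t)-e^{it}Q\|_{H^1}\le Ce^{-ct}$ for $t\ge0$, with some $C,c>0$.*
- *$\|\nabla Q^+(0)\|_2>\|\nabla Q\|_2$, and $Q^+$ blows up at a finite negative time.*
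- *$\|\nabla Q^-(0)\|_2<\|\nabla Q\|_2$, and $Q^-$ is global and scatters backward.*

**Theorem 1.2.** *Let $u$ solve (1.1) with $\mathcal{ME}(u_0)=1$.*

- *If $\mathcal{MG}(u_0)<1$, then $u$ is global. It scatters in both directions, or it equals $Q^-$ up to symmetries.*
- *If $\mathcal{MG}(u_0)=1$, then $u$ equals $e^{it}Q$ up to symmetries.*
- *If $\mathcal{MG}(u_0)>1$, and $u_0$ is radial or $|x|u_0\in L^2$, then $u$ blows up in finite time in both directions, or it equals $Q^+$ up to symmetries.*

The proofs in [DR1, CFR], and in recent work such as [BCMS], follow the scheme of [DM]. One builds $Q^\pm$ around approximate solutions of high order, modulates, and obtains uniqueness by repeatedly improving a decay rate. Without radial symmetry one must also control the center of a compact trajectory. For general $p$, [CFR] needs in addition fractional chain rules and sharp pointwise bounds for eigenfunctions and resolvents. We replace these steps by three arguments that are the same for all $N$ and $p$.

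1. Near $Q$, the length of a threshold trajectory is controlled by the distances from its two endpoints to the orbit of $Q$ (Proposition 4.1). The proof differentiates one fixed linear functional.
2. Consequently, the points at which trajectories enter a small neighborhood of the orbit, on their way to $Q$, converge strongly to solutions that tend to $Q$ (Lemma 5.1). This constructs $Q^\pm$. It also excludes repeated excursions, because the limit has finite variance and therefore scatters in the opposite time direction.
3. Two solutions tending to $Q$ are compared in $L^2$, so their difference is never differentiated (Section 8).

Besides textbook facts, we use one result: the scattering criterion of Duyckaerts and Roudenko [DR2], stated as (D) below. It is the sub-threshold scattering theorem in a form that assumes a uniform gap from $Q$ along the solution, and it says nothing about solutions that approach $Q$. It takes the place of the concentration-compactness result that [CFR] quotes.

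The radial case of Theorem 1.2 calls for a comment. The argument indicated in [CFR] relies on the Strauss inequality, which controls the error in the localized virial identity only when $N\ge2$ and $p\le5$. Gustafson and Inui [GI] exclude $N=1$ when they quote the theorem. To cover all cases we adapt to the radial variable, and to the threshold, the virial weight that Yang [Y] and Liu and Yang [LY] introduced for nonradial data below the threshold. The Appendix is needed only for this purpose.

Several other ideas are borrowed.

- The form of the length estimate, and the subtraction of $Q$ in the virial identity, come from [DM, DR1]. Our linear functional is of the type used by Grillakis, Shatah and Strauss [GSS].
- Nakanishi and Schlag [NS] identified $Q^\pm$ with the stable manifold, and proved a one-pass theorem, for the radial 3d cubic equation.
- Combet [Co] constructed special solutions of the gKdV equation by compactness.
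- The convexity argument in Proposition 5.3 follows [DR2]. The finite variance of converging solutions with $\mathcal{MG}>1$ appears in [DR1, GI].
- Section 8 is the Lyapunov–Perron argument, run in Kato's derivative-free metric [Ka].

We do not treat the energy-critical theorems of [LZ], which [CFR] also reproves.

**Remark 1.3.** After rescaling, $\mathcal{ME}(u_0)=1$ becomes $M(u_0)=M(Q)$ and $E(u_0)=E(Q)$. We use this normalization throughout.

## 2. Notation and preliminaries

All function spaces are regarded as real, with $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and $H^1$ carries its Hilbert norm. Set $\nu=\frac4{N(p-1)}\in(0,1)$ and
$$P(f)=\int|f|^{p+1},\qquad S=E+\tfrac12M,\qquad K(f)=\|\nabla f\|_2^2-\frac2{\nu(p+1)}P(f).$$
Since $p>1$, these functionals are $C^2$ on $H^1$. We also write
$$\Sigma=\{f\in H^1:M(f)=M(Q),\ E(f)=E(Q)\},\qquad \mathcal O=\{e^{i\theta}Q(\cdot-y):\theta\in\mathbb R,\ y\in\mathbb R^N\},$$
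$$d(f)=|K(f)|,\qquad \rho(f)=\operatorname{dist}_{H^1}(f,\mathcal O).$$
A *threshold solution* is a solution with values in $\Sigma$, and for it we write $d(t)=d(u(t))$. To any solution $u$ we associate $U=e^{-it}u$, which satisfies
$$\partial_tU=-iS'(U),\qquad S'(f)=-\Delta f+f-|f|^{p-1}f.\tag{2.1}$$

We use the following known results.

**(A) Cauchy theory** [Ca]. Problem (1.1) is locally well posed in $H^1$, with uniqueness in $L^\infty_tH^1_x$. The free flow satisfies the Strichartz estimates. For bounded Lipschitz $\phi$,
$$\frac d{dt}\int\phi|u|^2=2\operatorname{Im}\int\bar u\,\nabla\phi\cdot\nabla u.$$
If $|x|u_0\in L^2$, this also holds for $\phi=|x|^2$, and $V(t)=\int|x|^2|u|^2$ satisfies $V''=8K(u)$. By the small data theory and continuous dependence, the set of data that scatter forward is open in $H^1$ (see [FXC]).

**(B) The ground state** [W1, Kw, Li, Ca]. The function $Q$ and its derivatives decay exponentially, and $K(Q)=0$. If $M(f)=M(Q)$, then
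$$\|\nabla f\|_2^2\ge\|\nabla Q\|_2^2\,\big(P(f)/P(Q)\big)^\nu.\tag{2.2}$$
If $f_n\in\Sigma$ and $d(f_n)\to0$, then $\rho(f_n)\to0$.

**(C) Nondegeneracy** [W2, Kw, CGNT]. The operator $L_-=1-\Delta-Q^{p-1}$ is nonnegative, with kernel $\mathbb RQ$. The operator $L_+=1-\Delta-pQ^{p-1}$ has exactly one negative eigenvalue, which is simple, and its kernel is spanned by $\partial_1Q,\dots,\partial_NQ$.

**(D) Scattering criterion** [DR2, Section 3]. A solution on $[0,\infty)$ scatters forward if
$$\limsup_{t\to+\infty}M(u)^{1-s_c}P(u(t))^{s_c}<M(Q)^{1-s_c}P(Q)^{s_c}.$$

For $f\in\Sigma$, the identities $E(f)=E(Q)$ and $K(Q)=0$ give
$$K(f)=\Big(\frac1\nu-1\Big)\big(\|\nabla Q\|_2^2-\|\nabla f\|_2^2\big)=(1-\nu)\|\nabla Q\|_2^2\Big(1-\frac{P(f)}{P(Q)}\Big).\tag{2.3}$$
By (B), $K$ vanishes on $\Sigma$ exactly at $\mathcal O$. Hence the sign of $K$ is constant along a threshold solution. If $K>0$, the solution is global, and by (D) it scatters forward provided $\liminf_{t\to+\infty}d(t)>0$.

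Since $iQ,\partial_1Q,\dots,\partial_NQ$ are linearly independent, we have for $|\theta|\le\pi$
$$\|e^{i\theta}Q(\cdot-y)-Q\|_{H^1}\approx\|e^{i\theta}Q(\cdot-y)-Q\|_{H^{-1}}\approx\min(1,|\theta|+|y|).\tag{2.4}$$

**Lemma 2.1** (after Banica [Ba]). *Let $f\in\Sigma$, and let $\phi$ be real and locally Lipschitz with $f\nabla\phi\in L^2$. Then*
$$\Big|\operatorname{Im}\int\bar f\,\nabla\phi\cdot\nabla f\Big|\lesssim d(f)\,\|f\nabla\phi\|_2.$$

*Proof.* Let $s=P(f)/P(Q)$. By (2.3), $\|\nabla f\|_2^2=(1+\nu(s-1))\|\nabla Q\|_2^2$. Applying (2.2) to $e^{i\xi\phi}f$ gives, for all $\xi\in\mathbb R$,
$$\xi^2\|f\nabla\phi\|_2^2+2\xi\operatorname{Im}\int\bar f\,\nabla\phi\cdot\nabla f+\big(1+\nu(s-1)-s^\nu\big)\|\nabla Q\|_2^2\ge0.$$
The last term is $O((s-1)^2)=O(d(f)^2)$, and the discriminant is nonpositive. ∎

## 3. The linearized equation

Let $\mathcal H=S''(Q)$, so that $\mathcal H(z_1+iz_2)=L_+z_1+iL_-z_2$. By (C), $\ker\mathcal H$ is the tangent space of $\mathcal O$ at $Q$.

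Put $Q_\mu=\mu^{N/2}Q(\mu\,\cdot)$ and $\Lambda=\partial_\mu Q_\mu|_{\mu=1}=\frac N2Q+x\cdot\nabla Q$. For Schwartz $f$ we have $K(f)=\langle S'(f),\frac N2f+x\cdot\nabla f\rangle$. Differentiating this at $Q$, and using $M(Q_\mu)=M(Q)$ and $K(Q_\mu)=(\mu^2-\mu^{2/\nu})\|\nabla Q\|_2^2$, we find
$$K'(Q)=\mathcal H\Lambda,\qquad\langle\mathcal H\Lambda,\Lambda\rangle<0,\qquad\langle Q,\Lambda\rangle=0.\tag{3.1}$$

### 3.1. Coercivity

**Lemma 3.1.** *Let $\varphi\in H^1$ satisfy $\langle\mathcal H\varphi,\varphi\rangle<0$. Then*
$$\langle\mathcal Hz,z\rangle\gtrsim\operatorname{dist}_{H^1}(z,\ker\mathcal H)^2\quad\text{on}\quad Z=\{z\in H^1:\langle\mathcal H\varphi,z\rangle=0\}.$$

*Proof.* By (C) there is no plane on which the form is negative definite, so it is nonnegative on $Z$. If it vanishes at $z\in Z$, then $\mathcal Hz$ annihilates $Z$ by Cauchy–Schwarz. It also annihilates $\varphi$, so $z\in\ker\mathcal H$.

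The form is therefore positive definite on the orthogonal complement of $\ker\mathcal H$ in $Z$. It differs from $\|z\|_{H^1}^2$ by a weakly continuous form, so it is coercive there. ∎

**Lemma 3.2.** *For $f\in\Sigma$ we have $\rho(f)+\rho(f)^2\lesssim d(f)$.*

*Proof.* When $d(f)$ is bounded below, this follows from (2.3). When $d(f)$ is small, so is $\rho(f)$, and we may assume that $Q$ is a point of $\mathcal O$ nearest to $f$. Then $v=f-Q$ is orthogonal to $\ker\mathcal H$ in $H^1$.

Write $v=\alpha\Lambda+z$ with $\langle\mathcal H\Lambda,z\rangle=0$. By (3.1), $|\alpha|\lesssim d(f)+o(\|v\|_{H^1})$. Since $S(f)=S(Q)$ and $S'(Q)=0$,
$$\alpha^2\langle\mathcal H\Lambda,\Lambda\rangle+\langle\mathcal Hz,z\rangle=\langle\mathcal Hv,v\rangle=o(\|v\|_{H^1}^2).$$
Lemma 3.1 now gives $\|v\|_{H^1}\lesssim|\alpha|+o(\|v\|_{H^1})$, and hence $\|v\|_{H^1}\lesssim d(f)$. ∎

### 3.2. The linear flow

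This subsection is used only in Section 8. Let $\mathcal L=i\mathcal H$. Harnack's inequality and interior gradient estimates give $|\nabla Q|\lesssim Q$, so $Q^{p-1}\in W^{1,\infty}$. Hence $e^{t\mathcal L}$ is a group on $H^\sigma$ for $|\sigma|\le1$. It preserves $\langle\mathcal Hz,z\rangle$ and the form $\omega(f,g)=\langle if,g\rangle$.

**Lemma 3.3.** *There are $e_0>0$, a function $\mathcal Y_+$ with $\mathcal L\mathcal Y_+=e_0\mathcal Y_+$, and a bounded linear functional $\ell$ on $L^2$, such that $\Pi z=z-\ell(z)\mathcal Y_+$ is a projection commuting with the group, and*
$$\|e^{t\mathcal L}\Pi\|_{L^2\to L^2}\lesssim1+t\qquad(t\ge0).$$

*Proof.* The operator $L_-^{-1}$ is bounded and positive on $Q^\perp$. We minimize $\langle L_+f,f\rangle$ over real $f\in H^1\cap Q^\perp$ with $\langle L_-^{-1}f,f\rangle\le1$. The infimum is negative by (3.1). On this closed convex set,
$$\|f\|_2^2\le\langle L_-f,f\rangle^{1/2}\langle L_-^{-1}f,f\rangle^{1/2}\le\|f\|_{H^1},$$
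so minimizing sequences are bounded in $H^1$.

By weak lower semicontinuity there is a minimizer $\mathcal Y_1$, with value $-e_0^2$. It satisfies $L_+\mathcal Y_1+e_0^2L_-^{-1}\mathcal Y_1\in\mathbb RQ$. Put $\mathcal Y_2=L_+\mathcal Y_1/e_0$. Then $\mathcal Y_\pm=\mathcal Y_1\pm i\mathcal Y_2\in H^2$ satisfy
$$\mathcal L\mathcal Y_\pm=\pm e_0\mathcal Y_\pm,\qquad\omega(\mathcal Y_+,\mathcal Y_-)=2e_0.$$

Thus each $z$ decomposes as $\ell(z)\mathcal Y_++\ell_-(z)\mathcal Y_-+\Pi_0z$, with $\omega(\Pi_0z,\mathcal Y_\pm)=0$. The three projections commute with the group. Since $e^{t\mathcal L}\mathcal Y_-=e^{-e_0t}\mathcal Y_-$, it remains to bound $e^{t\mathcal L}\Pi_0$.

Let $z\in H^1$ and $z(t)=e^{t\mathcal L}\Pi_0z$. Then $\langle\mathcal H\mathcal Y_1,z(t)\rangle=e_0\langle\mathcal Y_2,z(t)\rangle=0$. Lemma 3.1 with $\varphi=\mathcal Y_1$ and the conservation of the quadratic form give
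$$\|\partial_tz(t)\|_{H^{-1}}=\|\mathcal Hz(t)\|_{H^{-1}}\lesssim\operatorname{dist}_{H^1}(z(t),\ker\mathcal H)\lesssim\|z\|_{H^1}.$$
As $\ker\mathcal H$ is finite dimensional,
$$\|z(t)\|_{H^1}\lesssim\operatorname{dist}_{H^1}(z(t),\ker\mathcal H)+\|z(t)\|_{H^{-1}}\lesssim(1+|t|)\|z\|_{H^1}.$$
The identity $\omega(e^{t\mathcal L}\Pi_0f,g)=\omega(f,e^{-t\mathcal L}\Pi_0g)$ transfers this bound to $H^{-1}$. Interpolation gives it on $L^2$. ∎

## 4. Trajectories near the standing wave

Let $u$ be a threshold solution with $d\le1$ on $[s,t]$, so that $u$ is bounded in $H^1$ there. The map $S':H^1\to H^{-1}$ is Lipschitz on bounded sets and vanishes on $\mathcal O$. Hence (2.1) and Lemma 3.2 give
$$\|U(t)-U(s)\|_{H^{-1}}\lesssim\int_s^td.\tag{4.1}$$
We have $H^\sigma\subset L^{p+1}$ for some $\sigma<1$. Interpolation and (2.3) therefore give $\beta>0$ such that
$$|d(t)-d(s)|\lesssim\Big(\int_s^td\Big)^\beta.\tag{4.2}$$

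**Proposition 4.1.** *There are $\delta\in(0,1)$ and $C_0>0$ such that every threshold solution with $d\le\delta$ on $[s,t]$ satisfies*
$$\int_s^td+\|U(t)-U(s)\|_{H^1}\le C_0\big(d(s)+d(t)\big).\tag{4.3}$$

*Proof.* For $\tau\in[s,t]$ let $q(\tau)$ be a point of $\mathcal O$ nearest to $U(\tau)$. We may assume $q(s)=Q$. Put $v=U-Q$, and note that $\|q-Q\|_{H^1}\le2\|v\|_{H^1}$. By Lemma 3.2, (2.4) and (4.1),
$$\|v(\tau)\|_{H^1}\lesssim d(\tau)+\|q(\tau)-Q\|_{H^{-1}}\lesssim d(s)+d(\tau)+\int_s^\tau d.\tag{4.4}$$

Let $B(f)=\langle f,i\Lambda\rangle$. Since $\langle Q,\Lambda\rangle=0$,
$$B\big(e^{i\theta}Q(\cdot-y)\big)=\sin\theta\,\langle Q(\cdot-y)-Q,\Lambda\rangle.$$
By (2.4) this gives $|B(q)|\lesssim\|q-Q\|_{H^1}^2$, and so
$$|B(U)|\lesssim d+\|v\|_{H^1}^2.\tag{4.5}$$

The $C^1$ function $\Gamma(f)=\langle S'(f),\Lambda\rangle-K(f)$ vanishes on $\mathcal O$, and $\Gamma'(Q)=0$ by (3.1). Apply the mean value theorem between $q$ and $U$, and use Lemma 3.2. We obtain $\eta>0$ such that $|\Gamma(U)|\le d/2$ whenever $\|v\|_{H^1}\le\eta$. By (2.1),
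$$\frac{d}{d\tau}B(U)=-K(U)-\Gamma(U),$$
and $K(U)$ has a fixed sign. Thus, as long as $\|v\|_{H^1}\le\eta$ on $[s,\tau]$,
$$\int_s^\tau d\le2|B(U(s))|+2|B(U(\tau))|.$$
Together with (4.4) and (4.5), this yields
$$\int_s^\tau d+\|v(\tau)\|_{H^1}\lesssim d(s)+d(\tau)+\|v(\tau)\|_{H^1}^2.$$
For small $\eta$ the last term is absorbed. If $\delta\ll\eta$, then $\|v(\tau)\|_{H^1}\lesssim\delta$ never reaches $\eta$, and the estimate holds up to $\tau=t$. ∎

The number $\delta$ is fixed from now on.

**Corollary 4.2.** *There is $c_0>0$ with the following property. Let $u$ be a threshold solution on $[0,\infty)$. Suppose that $\int_0^\infty d<\infty$, or that $d(t)\le\delta$ for large $t$. Then, for some $q\in\mathcal O$,*
$$d(t)+\|U(t)-q\|_{H^1}\le C_ue^{-c_0t}\qquad(t\ge0).$$

*Proof.* By (4.3), the second hypothesis implies the first. Under the first, there are arbitrarily large $s$ at which both $d(s)$ and $\int_s^\infty d$ are small. By (4.2) and continuity, $d(t)\to0$.

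Letting $t\to\infty$ in (4.3) gives $\int_s^\infty d\le C_0d(s)$ for large $s$. Hence $\int_s^\infty d\lesssim e^{-s/C_0}$, and (4.2) gives $d(s)\lesssim e^{-\beta s/C_0}$. By (4.3), $U$ converges in $H^1$ at the same rate. The limit lies in $\Sigma\cap\{K=0\}=\mathcal O$. ∎

We call a threshold solution *special* if $K(u)\ne0$ and $U(t)\to Q$ in $H^1$ as $t\to+\infty$.

## 5. Construction of the special solutions

### 5.1. A compactness lemma

**Lemma 5.1.** *Let $u_n$ be threshold solutions with $u_n(0)\to Q$ in $H^1$. Suppose that $d(u_n(t))\le\delta$ on $[-T_n,0]$, with equality at $t=-T_n$. Then a subsequence of $U_n(-T_n)$ converges in $H^1$ to the initial value of a special solution defined on $[0,\infty)$.*

*Proof.* By continuous dependence, $T_n\to\infty$. Let $W_n(t)=U_n(t-T_n)$ and $y_n(t)=\int_t^{T_n}d(W_n)$ for $0\le t\le T_n$. By (4.3),
$$y_n(0)\le2C_0\delta,\qquad y_n\le-C_0y_n'+o(1).$$
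Hence $y_n(t)\lesssim e^{-t/C_0}+o(1)$, and (4.1) gives
$$\|W_n(t)-Q\|_{H^{-1}}\lesssim e^{-t/C_0}+o(1).\tag{5.1}$$

The $W_n$ are bounded in $H^1$ and uniformly Lipschitz in $H^{-1}$. By the Arzelà–Ascoli and Rellich theorems, along a subsequence $W_n(t)\rightharpoonup W(t)$ in $H^1$ for each $t\ge0$, and $W\in L^\infty_tH^1_x$ solves (2.1). By the uniqueness in (A), $W$ is continuous in $H^1$ and conserves mass and energy.

By (5.1) and interpolation, $W(t)\to Q$ in $L^2\cap L^{p+1}$ as $t\to\infty$. Therefore $M(W)=M(Q)$ and, by weak lower semicontinuity, $E(W)\ge E(Q)$.

The equality of masses shows that $W_n(t)\to W(t)$ in $L^2$, and hence in $L^{p+1}$. It follows that
$$\|\nabla W_n(t)\|_2^2\to2E(Q)+\tfrac2{p+1}P(W(t))\le\|\nabla W(t)\|_2^2,$$
so the convergence is strong in $H^1$. Thus $W(t)\in\Sigma$ and $d(W(t))\le\delta=d(W(0))$. By Corollary 4.2 and (5.1), $e^{it}W$ is special. ∎

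**Proposition 5.2.** *There are radial special solutions $Q^+$ and $Q^-$, defined on $[0,\infty)$, with $K(Q^+)<0<K(Q^-)$.*

*Proof.* For $\mu\ne1$ we have $E(Q_\mu)<E(Q)$. Choose $\gamma_\mu>0$ so that $f_\mu=e^{i\gamma_\mu|x|^2}Q_\mu$ satisfies
$$E(f_\mu)=E(Q_\mu)+2\gamma_\mu^2\||x|Q_\mu\|_2^2=E(Q).$$
Then $f_\mu\in\Sigma$ is radial, and $f_\mu\to Q$ in $H^1$ as $\mu\to1$. By (2.3), $K(f_\mu)$ has the sign of $1-\mu$.

The solution with data $f_\mu$ cannot satisfy $d<\delta$ throughout its lifespan. Otherwise it would be global, and Corollary 4.2 would give $d(t)\to0$ as $t\to\pm\infty$. Then (4.3) would force $d\equiv0$.

So, for $\mu$ near $1$, the solution reaches $d=\delta$. Replacing $f_\mu$ by $\bar f_\mu$ if necessary, we may assume that it does so at a negative time. Apply Lemma 5.1, with the negative time closest to $0$, along $\mu_n\downarrow1$ and along $\mu_n\uparrow1$. ∎

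### 5.2. Behavior for negative times

**Proposition 5.3.** *A special solution with $K<0$ blows up backward in finite time. A special solution with $K>0$ scatters backward.*

*Proof.* We may assume that $u$ is defined on $[0,\infty)$. Let $V_R(t)=\int\min(|x|,R)^2|u(t)|^2$. Lemma 2.1 gives $|(\sqrt{V_R})'|\lesssim d$. Integrating to $+\infty$,
$$\sqrt{V_R(t)}\le\||x|Q\|_2+C\int_0^\infty d\qquad(t\ge0).$$
Letting $R\to\infty$ shows that the variance $V$ is finite and bounded on $[0,\infty)$. Lemma 2.1 then gives $V'(t)\to0$, so
$$V'(0)=-8\int_0^\infty K(u(t))\,dt.$$

If $K<0$, then $V$ is concave and $V'(0)>0$. Since $V\ge0$, the solution cannot exist for all negative times.

If $K>0$, put $z(t)=\sqrt{V(-t)}$, so that $z'(0)>0$. Writing $K$ for $K(u(-t))$, Lemma 2.1 gives $|z'|\le C_1K$. Hence
$$zz''=4K-(z')^2\ge|z'|\big(4/C_1-|z'|\big).$$
It follows that $z'(t)\ge\min(z'(0),4/C_1)$ for all $t\ge0$. Thus $K$ is bounded below by a positive constant for negative times, and (D) applies to $\bar u(-t)$. ∎

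## 6. Convergence above the ground state

**Proposition 6.1.** *Let $u$ be a threshold solution on $[0,\infty)$ with $K<0$. If $|x|u_0\in L^2$, or if $u_0$ is radial, then $u$ is special up to a phase and a space translation.*

By Corollary 4.2 it suffices to prove $\int_0^\infty d<\infty$.

### 6.1. Finite variance

The function $V$ is concave and nonnegative on $[0,\infty)$. Hence $V'\ge0$, and $8\int_0^\infty d\le V'(0)$.

### 6.2. Radial data

Write $r=|x|$ and $\kappa=\frac{p-1}{p+1}$. Radial functions satisfy the Strauss inequality
$$r^{N-1}|f(r)|^2\lesssim\|f\|_2\|\nabla f\|_2.\tag{6.1}$$
For a weight $a(r)$ equal to $r$ near $0$, let $b=a'+(N-1)a/r$ and
$$I_a(f)=\operatorname{Im}\int a\,\bar ff_r\,dx,\qquad\mathcal F_a(f)=\int\Big(2a'|f_r|^2-\kappa\,b\,|f|^{p+1}+\tfrac12b'\,\partial_r|f|^2\Big)dx.$$
For radial solutions, the localized virial identity reads
$$\frac d{dt}I_a(u)=\mathcal F_a(u).\tag{6.2}$$
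It is standard for smooth bounded weights. By mollification it holds whenever $a,a'\in L^\infty$ and $a''\in L^2(dr)+L^\infty$. Indeed, by (6.1), $r^{N-1}\partial_r|u|^2$ is continuous in time with values in $(L^1\cap L^2)(dr)$. Applying (6.2) to $e^{it}Q$ gives $\mathcal F_a(Q)=0$.

We use the following weight, which is constructed in the Appendix.

**Lemma 6.2.** *Let $J\ge1$ and $R\ge4$. To each radial $f\in H^1$ one can associate a weight $a=a[f]$ with the following properties, where $w=r^{(N-1)/2}f$.*

1. *$a=r$ on $[0,R]$, $\ 0\le a'\le1$, and $a\le C(J,R,M(f))$.*
2. *$a'=1$ wherever $|w|^2>e^{-J}$.*
3. *$a'$ is locally absolutely continuous, and with constants independent of $J$ and $R$,*
$$|a''|\lesssim\frac{g}{J\max(|w|,e^{-J})}+\frac1R,\qquad\text{where }\ \|g\|_{L^2(dr)}\lesssim\|f\|_{H^1}.$$
4. *If $u$ is a radial solution and $a(t)=a[u(t)]$, then $I(t)=I_{a(t)}(u(t))$ is continuous. Its upper right Dini derivative satisfies $D^+I(t)\le\mathcal F_{a(t)}(u(t))$.*

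We claim that $J$ and $R$ can be chosen so that, for some $c>0$,
$$\mathcal F_{a[f]}(f)\le-c\,d(f)\qquad\text{for all radial }f\in\Sigma\text{ with }K(f)<0.\tag{6.3}$$

Write $d=d(f)$ and $\rho=\rho(f)$. Choose $\theta,y$ with $\|f-e^{i\theta}Q(\cdot-y)\|_{H^1}\le2\rho$. As $f$ is even, the same holds with $-y$, and (2.4) gives $\min(1,|y|)\lesssim\rho$. After rotating the phase of $f$, the function $v=f-Q$ therefore satisfies $\|v\|_{H^1}\lesssim\rho$. By Lemma 3.2,
$$\|v\|_{H^1}\lesssim\|f\|_{H^1}\|v\|_{H^1}\lesssim d,\qquad\|v\|_2\lesssim\min(1,d).$$

Since $\mathcal F_a(Q)=K(Q)=0$, we have $\mathcal F_a(f)=-2d+A_1+A_2+A_3+A_4$, where
$$A_1=-2\int(1-a')\big(|f_r|^2-Q_r^2\big),\qquad A_2=\frac12\int b'\,\partial_r\big(|f|^2-Q^2\big),$$
$$A_3=\kappa\int(1-a')\big(|f|^{p+1}-Q^{p+1}\big),\qquad A_4=\kappa(N-1)\int\Big(1-\frac ar\Big)\big(|f|^{p+1}-Q^{p+1}\big).$$
All four integrands are supported in $r\ge R$. We write $o_R(1)$ for quantities that tend to $0$ as $R\to\infty$, independently of $f$ and $J$.

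*The term $A_1$.* Since $|f_r|^2-Q_r^2\ge-2|Q_r||v_r|$, we have $A_1\le o_R(1)\,d$.

*The term $A_2$.* We have $|b'|\lesssim|a''|+1/R$ and $|\partial_r(|f|^2-Q^2)|\le2|f||v_r|+2|v||Q_r|$. Use property 3, with denominator $|w|$ for the first product and $e^{-J}$ for the second. Cauchy–Schwarz and the decay of $Q_r$ give
$$A_2\lesssim\big(J^{-1}+e^Jo_R(1)\big)\|f\|_{H^1}\|v\|_{H^1}\lesssim\big(J^{-1}+e^Jo_R(1)\big)d.$$

*The term $A_3$.* We have $|f|^{p+1}-Q^{p+1}\le(p+1)|f|^p|v|$. By property 2, $|f|^2\le e^{-J}$ wherever $a'<1$. Hence $A_3\lesssim e^{-J(p-1)/2}d$.

*The term $A_4$.* It vanishes if $N=1$. If $N\ge2$, then (6.1) and (2.3) give
$$A_4\le o_R(1)\,(1+d)^{(p-1)/4}\min(1,d).$$
This is $o_R(1)\,d$ if $p\le5$, or if $d\le d_1$ for any fixed $d_1$. The remaining case is $N=2$, $p>5$, $d>d_1$. There we use $A_4\le\kappa P(f)$, which gives
$$-2d+A_4\le2K(f)+\kappa P(f)=4E(Q)-\frac{p-5}{p+1}P(f).$$
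By (2.3), the right side is at most $-c'd$ once $d_1$ is large, with $c'=c'(p)>0$.

Choosing first $d_1$, then $J$, and then $R$ proves (6.3).

By (6.3) and property 4, $D^+I\le-cd$. Property 1 and (2.3) give $I^2\lesssim1+d$. If the decreasing function $I$ were unbounded, we would have $D^+I\le-c''I^2$ for large $t$, which is impossible on a half-line. So $I$ is bounded, and $\int_0^\infty d<\infty$. This proves Proposition 6.1. ∎

## 7. Convergence below the ground state

**Proposition 7.1.** *A threshold solution with $K>0$ that does not scatter forward is special, up to a phase and a space translation.*

*Proof.* By (D), there are $t_n\to+\infty$ with $d(t_n)\to0$. If $d(t)\le\delta$ for large $t$, Corollary 4.2 applies.

Otherwise, for large $n$ there is a first time $s_n>t_n$ with $d(s_n)=\delta$. By (B), suitable rotations and translations of the solutions $t\mapsto\bar u(t_n-t)$ satisfy the hypotheses of Lemma 5.1, with $T_n=s_n-t_n$. So, up to phases, translations and a subsequence, $\bar u(s_n)$ converges in $H^1$ to the initial value of a special solution with $K>0$.

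By Proposition 5.3, that solution scatters backward. Hence $u(s_n)$ converges, up to phases and translations, to data that scatter forward. The set of such data is open, so $u$ scatters forward, a contradiction. ∎

## 8. Uniqueness of exponentially decaying solutions

Let $\mathcal N(z)=|z|^{p-1}z$. If $U=Q+v$ solves (2.1), then
$$\partial_tv+\mathcal Lv=i\mathcal R(v),\qquad\mathcal R(v)=\mathcal N(Q+v)-\mathcal N(Q)-\mathcal N'(Q)v.\tag{8.1}$$

**Lemma 8.1.** *There is $\eta>0$ with the following property. Let $v,\tilde v\in C([0,\infty);H^1)$ solve (8.1), with $H^1$ norms that are at most $\eta$ and are $O(e^{-c_0t})$. If $\ell(v(0))=\ell(\tilde v(0))$, then $v=\tilde v$.*

*Proof.* Let $w=v-\tilde v$. The map $\mathcal R:L^{p+1}\to L^{(p+1)'}$ is $C^1$, with $\mathcal R'(0)=0$. Hence
$$\|\mathcal R(v)-\mathcal R(\tilde v)\|_{(p+1)'}\le\varepsilon\|w\|_{p+1},\tag{8.2}$$
where $\varepsilon\to0$ as $\eta\to0$.

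The pair $(q,p+1)$ with $q=\nu(p+1)>2$ is Strichartz admissible. The potential in $\mathcal L$ is bounded on $L^2$, so it can be absorbed on short time intervals. Thus, on any interval $[n,n+1]$, solutions of $\partial_tz+\mathcal Lz=h$ satisfy
$$\|z\|_{L^\infty L^2}+\|z\|_{L^qL^{p+1}}\lesssim\|z(n)\|_2+\|h\|_{L^{q'}L^{(p+1)'}}.$$
Apply this to $w$, using (8.2) and $q'<q$. For small $\varepsilon$ we get $\|w\|_{L^qL^{p+1}}\lesssim\|w(n)\|_2$. Applying it next to $w(t)-e^{-(t-n)\mathcal L}w(n)$ gives
$$w(n+1)=e^{-\mathcal L}w(n)+g_n,\qquad\|g_n\|_2\lesssim\varepsilon\|w(n)\|_2.$$

Fix $0<\gamma<\min(c_0,e_0)$, and let $X=\sup_{n\ge0}e^{\gamma n}\|w(n)\|_2<\infty$. We solve the recurrence for $\ell(w)$ forward from $\ell(w(0))=0$, and for $\Pi w$ backward from infinity. By Lemma 3.3 the boundary term at infinity vanishes, and
$$\ell(w(n))=\sum_{0\le k<n}e^{-e_0(n-1-k)}\ell(g_k),\qquad\Pi w(n)=-\sum_{k\ge n}e^{(k+1-n)\mathcal L}\,\Pi g_k.$$
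By the same lemma, both sums are $O(\varepsilon Xe^{-\gamma n})$. Hence $X\lesssim\varepsilon X$, so $X=0$ if $\eta$ is small. In particular $v(0)=\tilde v(0)$. ∎

**Proposition 8.2.** *Every special solution equals $e^{-iT}Q^+(\cdot+T)$ or $e^{-iT}Q^-(\cdot+T)$ for some $T\in\mathbb R$.*

*Proof.* Let $u$ be special and $v=U-Q$. By Corollary 4.2, $v(\cdot+T)$ satisfies the size conditions of Lemma 8.1 for all large $T$. Comparing it with $\tilde v=0$ shows that $\ell(v(T))\ne0$. Thus $\ell(v(t))$ tends to $0$, with a constant sign for large $t$.

Suppose two special solutions have the same sign. By the intermediate value theorem, $\ell(v(T))=\ell(\tilde v(\tilde T))$ for some arbitrarily large $T$ and $\tilde T$. By Lemma 8.1, $U$ and $\tilde U$ are then time translates of each other.

So there are at most two classes of special solutions. The solutions $Q^+$ and $Q^-$ lie in different classes, since $K$ has opposite signs on them. ∎

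## 9. Proof of the main theorems

*Proof of Theorem 1.1.* Take $Q^\pm$ from Proposition 5.2. Corollary 4.2 gives the exponential convergence, and (2.3) gives the inequalities between the gradients. Proposition 5.3 gives the behavior for negative times. ∎

*Proof of Theorem 1.2.* By Remark 1.3 and (2.3), we may assume $u_0\in\Sigma$. The three cases are then $K>0$, $K=0$ and $K<0$.

If $K=0$, then $u_0\in\mathcal O$.

If $K>0$, then $u$ is global. If it fails to scatter in some direction, we may assume by time reversal that this is the forward one. Propositions 7.1 and 8.2 and the sign of $K$ show that $u$ is $Q^-$ up to symmetries.

If $K<0$ and $u$ does not blow up in both directions, we may assume that it is defined on $[0,\infty)$. Propositions 6.1 and 8.2 show that $u$ is $Q^+$ up to symmetries. ∎

## 10. Appendix: proof of Lemma 6.2

The projection, the triangular maximal function and the logarithmic average below are due to Yang [Y]; see also [LY, Section 2]. We apply them to the radial density, and we add a fixed mass near the origin so that $a=r$ on $[0,R]$.

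Extend $f$ and $w$ evenly to $r\in\mathbb R$, and define
$$m=|w|^2+4R\,\mathbf 1_{[-1,1]},\qquad F(r)=\int_0^rm.$$
By (6.1), $m$ is bounded. It is also integrable and tends to $0$ at infinity. For $h\ne0$ let
$$T_h(r)=\frac2{h^2}\int_0^h(h-s)\,m(r+s)\,ds,\qquad\bar m_h(r)=\frac1h\int_0^hm(r+s)\,ds,\qquad m^*=\sup_{h\neq0}T_h.$$
Then $m\le m^*$ at points of continuity, $\bar m_h\le2T_{2h}\le2m^*$, and $m^*\to0$ at infinity. For $0\le r\le R$, taking $h=-r-1$ gives $\bar m_h(r)>2$. Hence $m^*>1$ on $[-R,R]$.

*Step 1. A single level.* For $0<\epsilon<1$ let
$$G(r)=\frac{r^2}2-\frac1\epsilon\int_0^rF.$$
Let $\check G$ be its convex envelope, and put $D=G-\check G\ge0$. We have $D(r)=0$ exactly when the tangent to $G$ at $r$ lies below $G$. Since
$$G(r+h)-G(r)-hG'(r)=\tfrac{h^2}2\big(1-T_h(r)/\epsilon\big),$$
this means $\{D=0\}=\{m^*\le\epsilon\}$. In particular, $D$ has compact support.

On each component of $\{D>0\}$, the function $\check G$ is affine and is tangent to $G$ at the endpoints. Therefore
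$$a_\epsilon:=r-\check G'=F/\epsilon+D'$$
is odd and Lipschitz, and almost everywhere
$$a_\epsilon'=1-\big(1-m/\epsilon\big)\mathbf 1_{\{m^*\le\epsilon\}}\in[0,1].\tag{10.1}$$
It equals $F/\epsilon$ for large $|r|$, so $|a_\epsilon|\le\|m\|_1/\epsilon$.

Let $\tilde F,\tilde D,\tilde a_\epsilon$ correspond to a second function $\tilde f$, and suppose that $\tilde F-F\in L^2$. Both slopes are at most $1$, with $a_\epsilon'=1$ where $D>0$ and $\tilde a_\epsilon'=1$ where $\tilde D>0$. Hence
$$\int(\tilde a_\epsilon-a_\epsilon)(\tilde D-D)'=-\int(\tilde a_\epsilon'-a_\epsilon')(\tilde D-D)\le0,$$
which is the inequality
$$\epsilon\,\|\tilde a_\epsilon-a_\epsilon\|_{L^2(\mathbb R)}^2\le\int(\tilde a_\epsilon-a_\epsilon)(\tilde F-F)\,dr.\tag{10.2}$$

*Step 2. Averaging.* Define
$$a=\frac1J\int_{e^{-2J}}^{e^{-J}}a_\epsilon\,\frac{d\epsilon}\epsilon.$$
Properties 1 and 2 follow from Step 1.

For property 3, let $g$ be the uncentered Hardy–Littlewood maximal function of $w'\mathbf 1_{\{|r|\ge1\}}$. Then $\|g\|_2\lesssim\|f\|_{H^1}$. Let $r\ge R$, and note that
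$$T_h'(r)=\frac2h\big(\bar m_h(r)-m(r)\big).$$
If $|h|\ge R/2$, this is $O(m^*/R)$. If $|h|<R/2$, then $\sqrt{\bar m_h(r)}$ is a value of $|w|$ between $r$ and $r+h$. Thus $|\sqrt{\bar m_h}-\sqrt m|\le|h|\,g$, and $|T_h'|\lesssim\sqrt{m^*}\,g$.

These bounds are uniform in $h$, so they pass to the supremum. Hence $m^*$ is locally absolutely continuous on $[R,\infty)$, and there
$$|m'|+|(m^*)'|\lesssim\sqrt{m^*}\,g+m^*/R.\tag{10.3}$$
With $\tau=\min\{\max(m^*,e^{-2J}),e^{-J}\}$, integrating (10.1) in $\epsilon$ gives
$$J(a'-1)=J+\log\tau+m\big(\tau^{-1}-e^J\big).$$
We have $a'=1$ where $m^*\ge e^{-J}$, which includes a neighborhood of $[0,R]$. Elsewhere $m\le\tau$, and differentiation gives
$$J|a''|\le\frac{|m'|+|(m^*)'|}{\max(m^*,e^{-2J})}.$$
Together with (10.3) and $|w|^2\le m^*$, this proves property 3.

*Step 3. Time dependence.* Let $u$ be a radial solution, and let $j=|r|^{N-1}\operatorname{Im}(\bar uu_r)$, which is odd in $r$. By (6.1), $j$ is continuous in time with values in $L^1\cap L^2(\mathbb R)$. The mass identity in (A) gives
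$$F(t+h)-F(t)=-2\int_t^{t+h}j(s)\,ds.$$
Write $\delta_hF=F(t+h)-F(t)$ and $\delta_ha=a(t+h)-a(t)$. By (10.2), locally uniformly in $t$,
$$\|\delta_ha\|_2\le e^{2J}\|\delta_hF\|_2=O(|h|),\qquad\int\delta_ha\,\delta_hF\,dr\ge0.$$
Up to a positive constant, $I(t)$ equals $\int a(t)j(t)\,dr$, so $I$ is continuous.

As $h\downarrow0$ we have $j(t+h)=-\delta_hF/(2h)+o(1)$ in $L^2$. Hence $\int\delta_ha\;j(t+h)\,dr\le o(h)$, and
$$I(t+h)-I(t)\le I_{a(t)}(u(t+h))-I_{a(t)}(u(t))+o(h).$$
Property 4 now follows from (6.2) with the fixed weight $a(t)$. ∎

## References

[Ba] V. Banica, *Remarks on the blow-up for the Schrödinger equation with critical mass on a plane domain*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004).

[BCMS] L. Baker, L. Campos, J. Murphy, R. Scarpelli, *Threshold dynamics for the 3d radial cubic NLS with repulsive inverse-square potential*, arXiv:2606.16962.

[Ca] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

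[CFR] L. Campos, L. G. Farah, S. Roudenko, *Threshold solutions for the nonlinear Schrödinger equation*, Rev. Mat. Iberoam. 38 (2022); arXiv:2010.14434.

[CGNT] S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, *Spectra of linearized operators for NLS solitary waves*, SIAM J. Math. Anal. 39 (2007).

[Co] V. Combet, *Construction and characterization of solutions converging to solitons for supercritical gKdV equations*, Differential Integral Equations 23 (2010).

[DHR] T. Duyckaerts, J. Holmer, S. Roudenko, *Scattering for the non-radial 3D cubic nonlinear Schrödinger equation*, Math. Res. Lett. 15 (2008).

[DM] T. Duyckaerts, F. Merle, *Dynamic of threshold solutions for energy-critical NLS*, Geom. Funct. Anal. 18 (2009).

[DR1] T. Duyckaerts, S. Roudenko, *Threshold solutions for the focusing 3D cubic Schrödinger equation*, Rev. Mat. Iberoam. 26 (2010).

[DR2] T. Duyckaerts, S. Roudenko, *Going beyond the threshold: scattering and blow-up in the focusing NLS equation*, Comm. Math. Phys. 334 (2015); arXiv:1409.4821.

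[FXC] D. Fang, J. Xie, T. Cazenave, *Scattering for the focusing energy-subcritical nonlinear Schrödinger equation*, Sci. China Math. 54 (2011).

[GI] S. Gustafson, T. Inui, *Blow-up or grow-up for the threshold solutions to the nonlinear Schrödinger equation*, arXiv:2209.04767.

[GSS] M. Grillakis, J. Shatah, W. Strauss, *Stability theory of solitary waves in the presence of symmetry, I*, J. Funct. Anal. 74 (1987).

[Gu] Q. Guo, *Threshold solutions for the focusing $L^2$-supercritical NLS equations*, arXiv:1111.5669.

[HR] J. Holmer, S. Roudenko, *A sharp condition for scattering of the radial 3D cubic nonlinear Schrödinger equation*, Comm. Math. Phys. 282 (2008).

[Ka] T. Kato, *On nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Phys. Théor. 46 (1987).

[Kw] M. K. Kwong, *Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$*, Arch. Rational Mech. Anal. 105 (1989).

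[Li] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984).

[LY] B. Liu, B. Yang, *Finite-time blowup for focusing nonlinear Schrödinger equations with $0<s_c\le1/2$*, arXiv:2612.14554.

[LZ] D. Li, X. Zhang, *Dynamics for the energy critical nonlinear Schrödinger equation in high dimensions*, J. Funct. Anal. 256 (2009).

[NS] K. Nakanishi, W. Schlag, *Global dynamics above the ground state energy for the cubic NLS equation in 3D*, Calc. Var. Partial Differential Equations 44 (2012).

[W1] M. I. Weinstein, *Nonlinear Schrödinger equations and sharp interpolation estimates*, Comm. Math. Phys. 87 (1983).

[W2] M. I. Weinstein, *Modulational stability of ground states of nonlinear Schrödinger equations*, SIAM J. Math. Anal. 16 (1985).

[Y] B. Yang, *Finite-time blowup for the 3D focusing cubic nonlinear Schrödinger equation*, arXiv:2611.40675.
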